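\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Questions}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\def\N{{\mathbb{N}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}

\begin{document}

\begin{frontmatter}

\title{Cyclotomic Numerical Semigroups of Bounded Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a cyclotomic numerical semigroup of multiplicity $m$ has Frobenius number
greater than $m\log_2m-m$. This is optimal up to the term $m$, and it leaves only finitely
many cyclotomic semigroups of each depth. The embedding dimension and the degree of the first
relation are also bounded. As applications, the conjecture that cyclotomic numerical
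semigroups are complete intersections is proved when the Frobenius number is at most $7m/2$,
and when a maximal independent set of relations has degrees close to the least possible one.
The general conjecture remains open.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A numerical semigroup is determined by the zeros of its Hilbert series, but little is known
about how its algebraic properties depend on them. In this paper, $S$ is a proper submonoid of
$\N$ with finite complement, minimally generated by $a_0<a_1<\cdots<a_n$. Its multiplicity is
$m=a_0$ and its embedding dimension is $e=n+1$. The largest integer outside $S$ is the
Frobenius number $F$, and $\lceil (F+1)/m\rceil$ is the \emph{depth} of $S$. We put
\[
H(x)=\sum_{s\in S}x^s,\qquad P(x)=(1-x)H(x).
\]
Then $P$ is a monic polynomial of degree $F+1$. The semigroup is \emph{cyclotomic} if all zeros
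of $P$ are roots of unity. It is a \emph{complete intersection} if the defining ideal of
$\Q[t^{a_0},\ldots,t^{a_n}]$ has $n$ generators. If these are homogeneous of degrees
$d_1,\ldots,d_n$, then
\begin{equation}\label{eq:ci}
H(x)=\frac{(1-x^{d_1})\cdots(1-x^{d_n})}{(1-x^{a_0})\cdots(1-x^{a_n})},
\end{equation}
so complete intersections are cyclotomic. Ciolan, Garc\'{\i}a-S\'{a}nchez and Moree conjectured
the converse \cite[Conjecture~1]{CGM}. See also \cite[Section~7]{MS}.

The conjecture is proved in \cite{CGM} for $e\leq 3$ and, by computer, for $F\leq 70$. It holds
if $P$ has at most two irreducible factors \cite{BHM}. Xing \cite{X} and Niederdrenk \cite{N}
recently proved it for $e=4$, and Xing also covers five-generated gluings. Both proofs rest on
Bresinsky's description of symmetric semigroups with four generators. For arbitrary $e$,
particular families of symmetric semigroups have been shown not to be cyclotomic by Sawhney and
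Stoner \cite{SS} and by Zhang \cite{Z}.

We do not settle the conjecture in full. We prove inequalities that hold for every cyclotomic
semigroup, whatever its embedding dimension and its relations. The main one is
\[
F+m\geq a_1\log_2 m.
\]
See Theorem~\ref{thm:main}. It shows that the largest multiplicity of a cyclotomic semigroup of
depth at most $q$ lies between $2^q$ and $2^{q+1}$, where the lower bound comes from a complete
intersection. So the conjecture has at most finitely many exceptions of each depth. We deduce
that it has none with $F\leq 7m/2$, and in particular none of depth at most three.

Our arguments use only that the zeros of $P$ lie on the unit circle. Power sums of the zeros
were used for the conjecture in \cite{Z,X,N}, and the use of Bessel's inequality is due to
Niederdrenk. The analytic tools are classical. For the growth of polynomials with a gap after
the constant term, see Qazi \cite{Q}. For bounds on the maximum modulus in terms of power sums,
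see Carneiro and Vaaler \cite{CV}. We prove the estimates we need.

Section~\ref{sec:apr} attaches to a cyclotomic semigroup a holomorphic self-map of the unit
disk, built from the Ap\'{e}ry set. Section~\ref{sec:depth} contains the main inequality and its
consequences for the conjecture. In Section~\ref{sec:gen}, we show that $e=O(\log^2m)$.
Section~\ref{sec:rel} bounds the degree of the first relation. Compared with a complete
intersection criterion, this bound gives a second case of the conjecture in every embedding
dimension.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ap\'{e}ry Polynomials}\label{sec:apr}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The coefficients of $P$ have both signs. We work instead with a multiple of $P$ whose
coefficients are $0$ and $1$.

\begin{defn}[Ap\'{e}ry polynomial]
Let $W=\{s\in S\,|\,s-m\notin S\}$ be the Ap\'{e}ry set of $S$. The Ap\'{e}ry polynomial of $S$ is
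$A(x)=\sum_{s\in W}x^s$.
\end{defn}

The set $W$ consists of the least elements of $S$ in the congruence classes modulo $m$. Thus
every element of $S$ is uniquely a sum $s+jm$ with $s\in W$ and $j\in\N$, and
\[
A(x)=(1-x^m)H(x)=(1+x+\cdots+x^{m-1})P(x).
\]
We have $A(0)=1$ and $A(1)=m$. The degree of $A$ is
\[
w:=F+m.
\]
The generators $a_1,\ldots,a_n$ belong to $W$. An element of $S$ below $a_1$ is a multiple of $m$,
so $a_1$ is the least positive element of $W$.

\begin{example}
For $S=\langle 4,5,6\rangle$, we have $A(x)=(1+x^5)(1+x^6)$ and $w=11$.
\end{example}

If $S$ is cyclotomic, then
\begin{equation}\label{eq:roots}
A(x)=\prod_{j=1}^w(1-\alpha_jx),\qquad |\alpha_j|=1.
\end{equation}
Since $A$ is real and monic, it follows that $A(x)=x^wA(1/x)$. In other words,
\begin{equation}\label{eq:sym}
s\in W\implies w-s\in W.
\end{equation}

Let $\mathfrak m$ be the maximal ideal of the ring $\C[\![x^s\,|\,s\in S]\!]$. A minimal generator
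is not a sum of two positive elements of $S$. Hence no series in $\mathfrak m^2$ has a term
$x^{a_i}$. This lets us read off coefficients at the generators without knowing any relation.

\begin{lem}\label{lem:schur}
Assume that $S$ is cyclotomic. The function
\[
\varphi(x)=\frac{xA'(x)}{wA(x)-xA'(x)}
\]
is holomorphic on the open unit disk and satisfies $|\varphi|<1$ there. It vanishes to order
$a_1$ at the origin. Its Taylor coefficient at $x^{a_i}$ is $a_i/w$ for $1\leq i\leq n$.
\end{lem}

\begin{proof}
Let $|x|<1$. By (\ref{eq:roots}),
\[
E(x):=\frac{xA'(x)}{A(x)}=\sum_{j=1}^w\Big(1-\frac{1}{1-\alpha_jx}\Big).
\]
The real part of $1/(1-z)$ exceeds $1/2$ for $|z|<1$. So the real part of $E(x)$ is less than
$w/2$, that is, $|E(x)|<|w-E(x)|$. As $\varphi=E/(w-E)$, this proves the first assertion.

The numerator $xA'=\sum_{s\in W}sx^s$ lies in $\mathfrak m$ and has order $a_1$. The denominator
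is congruent to $w$ modulo $\mathfrak m$. Therefore $\varphi$ has order $a_1$ and is congruent to
$xA'/w$ modulo $\mathfrak m^2$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Depth}\label{sec:depth}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Ap\'{e}ry polynomial grows from $1$ to $m$ on the unit interval. The order of vanishing of
$\varphi$ limits the speed of this growth.

\begin{thm}\label{thm:main}
If $S$ is cyclotomic, then
\[
A(x)\leq(1+x^{a_1})^{w/a_1}\qquad\text{for }0\leq x\leq 1.
\]
In particular,
\begin{equation}\label{eq:main}
F+m\geq a_1\log_2m.
\end{equation}
Equality holds in (\ref{eq:main}) if and only if $m=2$.
\end{thm}

\begin{proof}
Write $a=a_1$. By Lemma~\ref{lem:schur}, the function $\varphi(x)/x^a$ is holomorphic on the unit
disk. Its modulus is at most $\rho^{-a}$ on the circle of radius $\rho<1$, and hence inside this
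circle. Letting $\rho$ tend to $1$, we get $|\varphi(x)|\leq|x|^a$.

For $0<x<1$, the number $\varphi(x)$ is real and $-1<\varphi(x)\leq x^a$. The function $u/(1+u)$
is strictly increasing for $u>-1$. Hence
\begin{equation}\label{eq:diff}
\frac{xA'(x)}{A(x)}=\frac{w\varphi(x)}{1+\varphi(x)}\leq\frac{wx^a}{1+x^a}.
\end{equation}
Dividing by $x$ and integrating from $0$, we obtain
\[
\log A(x)\leq\frac{w}{a}\log(1+x^a).
\]
At $x=1$, this is (\ref{eq:main}).

If equality holds in (\ref{eq:main}), it holds in (\ref{eq:diff}) on the whole interval. Then
$A(x)=(1+x^a)^{w/a}$. Comparing the coefficients at $x^a$ gives $w=a$, so $m=A(1)=2$. Conversely,
if $m=2$, then $W=\{0,a\}$ and $w=a$. \qed
\end{proof}

\begin{cor}\label{cor:finite}
A cyclotomic semigroup of depth at most $q$ has multiplicity less than $2^{q+1}$. There are only
finitely many such semigroups.
\end{cor}

\begin{proof}
We have $F+m<(q+1)m<(q+1)a_1$. By (\ref{eq:main}), $\log_2m<q+1$. Consequently $F<q2^{q+1}$, and
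there are finitely many choices for $\N\setminus S$. \qed
\end{proof}

The following complete intersections, found by Watanabe \cite[Lemma~3]{W}, show that little can
be improved.

\begin{example}\label{ex:cube}
Let $m=2^q$ and $a_i=2^q+2^{i-1}$ for $1\leq i\leq q$. We have $2a_i=m+a_{i+1}$ for $i<q$ and
$2a_q=3m$. So every element of $W$ is a sum of distinct generators among $a_1,\ldots,a_q$. Since
$W$ has $2^q$ elements,
\[
A(x)=(1+x^{a_1})\cdots(1+x^{a_q}).
\]
The semigroup is cyclotomic of depth $q$, and $F=m\log_2m-1$. Thus the two sides of
(\ref{eq:main}) differ by less than $m$. The bound in Corollary~\ref{cor:finite} is optimal up to
a factor of $2$.
\end{example}

Cyclotomic semigroups are symmetric by (\ref{eq:sym}). Symmetry alone gives no such bound.

\begin{example}\label{ex:interval}
Let $q\geq2$ and $k\geq 1$, and put $m=(q-1)k+2$. The semigroup $\langle m,m+1,\ldots,m+k\rangle$
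is symmetric with $F=qm-1$. For each $q$, these are infinitely many semigroups of depth $q$. None
of them with $m\geq2^{q+1}$ is cyclotomic.
\end{example}

The next result relies on the computation in \cite{CGM}, which shows that every cyclotomic
semigroup with $F\leq70$ is a complete intersection.

\begin{thm}\label{thm:small}
A cyclotomic semigroup with $F\leq 7m/2$ is a complete intersection. In particular, so is every
cyclotomic semigroup of depth at most three.
\end{thm}

\begin{proof}
Since $a_1\geq m+1$, Theorem~\ref{thm:main} gives
\[
(m+1)\log_2m\leq 9m/2.
\]
This fails for $m\geq23$, where $\log_2m>9/2$. It fails for $m=21$ and $m=22$ as well, since
$22\log_221>96$ and $23\log_222>102$. So $m\leq20$ and $F\leq70$. \qed
\end{proof}

In the same way, a counterexample of depth four would satisfy $F\geq 71$ and
$(m+1)\log_2m\leq5m-1$. This leaves $18\leq m\leq27$ and $F\leq107$. We have not examined these
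cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generators}\label{sec:gen}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Niederdrenk \cite[Lemma~2.23]{N} bounds a sum of squares of degrees of relations and syzygies for
$e=4$. A bound of the same kind holds for the generators in any embedding dimension.

\begin{prop}\label{prop:squares}
If $S$ is cyclotomic, then $a_1^2+\cdots+a_n^2\leq(F+m)^2$. If it has depth $q$, then
$e\leq(q+1)^2$.
\end{prop}

\begin{proof}
Apply Parseval's identity to $\varphi$ on the circle of radius $\rho<1$. By
Lemma~\ref{lem:schur},
\[
\sum_{i=1}^n(a_i/w)^2\rho^{2a_i}\leq1.
\]
Let $\rho$ tend to $1$. Since $a_i>m$ for $i\geq1$ and $w<(q+1)m$, we get $n<(q+1)^2$. \qed
\end{proof}

A complete intersection of embedding dimension $e\geq2$ and multiplicity $m$ exists exactly when
$m\geq2^{e-1}$; see \cite{LZ}. So the conjecture predicts $e\leq1+\log_2m$ for cyclotomic
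semigroups. We come within a square of this prediction, with no assumption on the depth.

\begin{thm}\label{thm:edim}
If $S$ is cyclotomic, then $1+(e-1)\tau^2\leq m^\tau$ for $0\leq\tau\leq1$. If moreover $e\geq5$,
then
\[
e\leq1+4(\log_5m)^2.
\]
\end{thm}

\begin{proof}
The polynomial $A$ has no zero in the open unit disk. So $A^\tau$ has a holomorphic branch there
with value $1$ at the origin. By the binomial series,
\[
A^\tau\equiv1+\tau(A-1)\pmod{\mathfrak m^2}.
\]
Hence the coefficient of $A^\tau$ at $x^{a_i}$ is $\tau$ for $1\leq i\leq n$. For $\rho<1$,
Parseval's identity and the concavity of $u\mapsto u^\tau$ give
\[
1+\tau^2\sum_{i=1}^n\rho^{2a_i}
\leq\int_0^{2\pi}|A(\rho\mathrm e^{\mathrm i\theta})|^{2\tau}\frac{d\theta}{2\pi}
\leq\Big(\int_0^{2\pi}|A(\rho\mathrm e^{\mathrm i\theta})|^{2}\frac{d\theta}{2\pi}\Big)^\tau.
\]
The last integral equals $\sum_{s\in W}\rho^{2s}$, which is at most $m$. Letting $\rho$ tend to $1$
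proves the first assertion. If $n\geq4$, we may take $\tau=2/\sqrt n$. Then $5\leq m^{2/\sqrt n}$,
that is, $n\leq4(\log_5m)^2$. \qed
\end{proof}

\begin{example}
Symmetric semigroups exist for all $e$ and $m$ with $2\leq e\leq m-1$ \cite{R}. If $m\geq5$ and
$e>1+4(\log_5m)^2$, none of them is cyclotomic. For $m=5^6$, this excludes every embedding
dimension from $146$ to $15624$.
\end{example}

The predicted order of magnitude is reached when the generators are close to each other.

\begin{prop}
If $S$ is cyclotomic, then
\[
\sum_{i\geq1,\ a_i<2a_1}\Big(1-\frac{a_i}{2a_1}\Big)\leq\log m.
\]
In particular, $e\leq1+4\log m$ if $a_n\leq3a_1/2$.
\end{prop}

\begin{proof}
Since $A-1$ has order $a_1$, we have $\log A\equiv A-1$ modulo $x^{2a_1}$. An element of $W$ is a
sum of generators other than $m$. So the positive elements of $W$ below $2a_1$ are generators.
For $\rho<1$, the functions
\[
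\log m-\log|A(\rho\mathrm e^{\mathrm i\theta})|
\qquad\text{and}\qquad
\sum_{|s|<2a_1}\Big(1-\frac{|s|}{2a_1}\Big)\mathrm e^{\mathrm is\theta}
\]
are non-negative, the second being a Fej\'{e}r kernel. The mean value of their product is
\[
\log m-\sum_{i\geq1,\ a_i<2a_1}\Big(1-\frac{a_i}{2a_1}\Big)\rho^{a_i}.
\]
Let $\rho$ tend to $1$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relations}\label{sec:rel}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we compare the degrees of relations with the number
\[
\Delta:=F+a_0+\cdots+a_n=w+a_1+\cdots+a_n.
\]
For a complete intersection, (\ref{eq:ci}) gives $\Delta=d_1+\cdots+d_n$.

\begin{defn}[relation]
A relation of degree $s$ is a pair $(u,v)$ of distinct vectors in $\N^{n+1}$ such that
$\sum u_ia_i=\sum v_ia_i=s$. Relations are independent if their differences $u-v$ are linearly
independent. We denote the least degree of a relation by $d$.
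\end{defn}

\begin{thm}\label{thm:first}
If $S$ is cyclotomic, then $\Delta\geq(e-1)d$.
\end{thm}

\begin{proof}
Consider the polynomial
\[
N(x)=H(x)\prod_{i=0}^n(1-x^{a_i})=A(x)\prod_{i=1}^n(1-x^{a_i})
\]
of degree $\Delta$. It can be written as $\prod_{j=1}^\Delta(1-\beta_jx)$ with $|\beta_j|=1$.
Since $A(1)\neq0$, exactly $n$ of the $\beta_j$ are equal to $1$.

Every element of $S$ below $d$ has a unique expression in the generators. Hence $N\equiv1$ modulo
$x^d$. Taking logarithms, we see that $\sum_j\beta_j^k=0$ for $0<k<d$. By conjugation, the same
holds for $-d<k<0$. Therefore
\[
d\Delta=\sum_{j=1}^\Delta|1+\beta_j+\cdots+\beta_j^{d-1}|^2\geq nd^2,
\]
where the inequality keeps only the terms with $\beta_j=1$. \qed
\end{proof}

Equality holds for every complete intersection whose defining equations have the same degree.

\begin{example}
For $m\geq4$, the symmetric semigroup $\langle m,m+1,\ldots,2m-2\rangle$ has $d=2m+2$ and
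$\Delta=(3m^2-m)/2$. Since $(e-1)d-\Delta=(m^2-3m-8)/2$, it is not cyclotomic for $m\geq5$.
\end{example}

An upper bound for $\Delta$ in terms of independent relations goes back to Herzog and Kunz
\cite{HK}. We need a form of it which says that the defect lies in $S$. This is the classical
inclusion of the K\"{a}hler different in the Dedekind different, and we include a proof. We use
Wiebe's criterion \cite{Wi}: an Artinian local ring is a complete intersection if the zeroth
Fitting ideal of its maximal ideal is non-zero.

\begin{lem}\label{lem:defect}
Assume that $S$ satisfies (\ref{eq:sym}). Let $d_1,\ldots,d_n$ be the degrees of $n$ independent
relations. Then $\gamma:=d_1+\cdots+d_n-\Delta$ belongs to $S$. If $\gamma=0$, then $S$ is a
complete intersection.
\end{lem}

\begin{proof}
The graded ring $R=\Q[t^{a_0},\ldots,t^{a_n}]$ is free over $V=\Q[t^m]$ with basis
$\{t^s\,|\,s\in W\}$. Let $(u_j,v_j)$ be the given relations. Give $X_i$ the degree $a_i$ and put
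$X_0=t^m$. The binomial $f_j=X^{u_j}-X^{v_j}\in V[X_1,\ldots,X_n]$ vanishes at
$(t^{a_1},\ldots,t^{a_n})$. So
\begin{equation}\label{eq:g}
f_j=\sum_{i=1}^ng_{ji}(X_i-t^{a_i})
\end{equation}
for some $g_{ji}\in R[X_1,\ldots,X_n]$, homogeneous of degree $d_j-a_i$.

Map $R[X_1,\ldots,X_n]$ to $R\otimes_VR$ by $r\mapsto r\otimes1$ and $X_i\mapsto1\otimes t^{a_i}$.
The image $\Theta$ of $\det(g_{ji})$ is homogeneous of degree $\gamma+w$. Each $f_j$ maps to zero.
By (\ref{eq:g}) and Cramer's rule, each $1\otimes t^{a_i}-t^{a_i}\otimes1$ annihilates $\Theta$.
Hence
\begin{equation}\label{eq:diag}
(1\otimes r)\Theta=(r\otimes1)\Theta\qquad\text{for all }r\in R.
\end{equation}
Differentiating (\ref{eq:g}), we find that the multiplication map $R\otimes_VR\to R$ sends $\Theta$
to
\[
\det(u_{ji}-v_{ji})_{1\leq i,j\leq n}\cdot t^{\gamma+w}.
\]
The vectors $u_j-v_j$ are independent and orthogonal to $(a_0,\ldots,a_n)$. They remain independent
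after the zeroth coordinate is deleted. Thus $\Theta\neq0$.

Write $\Theta=\sum_{s\in W}\theta_s\otimes t^s$ with $\theta_s\in R$ homogeneous of degree
$\gamma+w-s$. For $s\in W$, we may take $r=t^{w-s}$ in (\ref{eq:diag}) by (\ref{eq:sym}). Compare
the coefficients of the basis element $1\otimes t^w$. As the elements of $W$ are distinct modulo
$m$, we obtain $\theta_s=t^{w-s}\theta_w$. So $\theta_w\neq0$, and its degree $\gamma$ lies in $S$.

Assume that $\gamma=0$. Then $\theta_w$ is a non-zero constant. Reduce the first factor of
$R\otimes_VR$ modulo its homogeneous maximal ideal. The result is the Artinian ring $R/t^mR$, in
which $\Theta$ becomes $\theta_wt^w\neq0$. By (\ref{eq:g}), the rows of $(g_{ji})$ become syzygies
of the generators $t^{a_1},\ldots,t^{a_n}$ of the maximal ideal. So the zeroth Fitting ideal of
this ideal is non-zero. By Wiebe's criterion, $R/t^mR$ is a complete intersection. Since $t^m$ is a
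homogeneous non-zerodivisor, so is $R$. \qed
\end{proof}

\begin{thm}\label{thm:cluster}
Assume that $S$ has $n$ independent relations whose degrees satisfy
\[
(d_1-d)+\cdots+(d_n-d)<m.
\]
Then $S$ is cyclotomic if and only if it is a complete intersection.
\end{thm}

\begin{proof}
Assume that $S$ is cyclotomic. Then (\ref{eq:sym}) holds, and $\gamma=\sum d_j-\Delta$ lies in $S$
by Lemma~\ref{lem:defect}. By Theorem~\ref{thm:first}, $\gamma\leq\sum(d_j-d)<m$. Hence $\gamma=0$,
and $S$ is a complete intersection. The converse follows from (\ref{eq:ci}). \qed
\end{proof}

\begin{example}
In $\langle5,6,7,8\rangle$, the equalities $5+7=2\cdot6$, $5+8=6+7$ and $3\cdot5=7+8$ are
independent relations of degrees $12$, $13$ and $15$. Here $d=12$, so the hypothesis of
Theorem~\ref{thm:cluster} holds. We have $\Delta=35<3d$ and $\gamma=5$. The semigroup is symmetric,
but it is neither cyclotomic nor a complete intersection.
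\end{example}

By Lemma~\ref{lem:defect} and (\ref{eq:ci}), the conjecture is equivalent to a strengthening of
Theorem~\ref{thm:first}: every cyclotomic semigroup has $n$ independent relations with
$d_1+\cdots+d_n\leq\Delta$. The semigroups of Example~\ref{ex:cube} suggest exact forms of our
other two main bounds.

\begin{question}
Let $S$ be cyclotomic. Is $F+1\geq m\log_2m$? Is $m\geq2^{e-1}$?
\end{question}

\end{document}
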